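\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Cycles and Stability in Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend two theorems of Nikiforov and Schelp from two colors to $k$ colors, with best possible constants.

Let $\eta>0$, let $n$ be large, and let $G$ have order at most $2^{k-1}n$ and minimum degree at least $(2^{k-1}-1/2+\eta)n$. Then every $k$-coloring of $E(G)$ with no monochromatic $C_n$ becomes a hypercube coloring after at most $c(k)$ vertices are deleted.

We also show that if $G$ has order $N$ and minimum degree at least $(1-2^{-k})N$, then in every $k$-coloring of $E(G)$ one color contains cycles of all lengths from a constant $L(k)$ to $\lceil N/2^{k-1}\rceil$, unless $G$ is the complete $2^k$-partite graph with equal classes. For large $N$ this settles a conjecture of Scott and White.
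\end{abstract}

\section{Introduction}

We follow the notation of \cite{Bol}. Throughout, $k\ge2$ is fixed, and a \emph{$k$-coloring} of $E(G)$ splits $G$ into spanning subgraphs $G_1,\dots,G_k$. We identify the colors with the coordinates of $\{0,1\}^k$. A \emph{subcube} is obtained by fixing some coordinates; the others are \emph{free}. Subcubes of dimension $1$ and $2$ are \emph{segments} and \emph{squares}. The free color $i(Q)$ of a segment $Q$ is its \emph{direction}.

As in \cite{JS}, a $k$-coloring is a \emph{hypercube coloring} if there are a partition $\mathcal Q$ of $\{0,1\}^k$ into segments and a partition of the vertices into classes $U_Q$, $Q\in\mathcal Q$, with two properties. Every edge inside $U_Q$ has color $i(Q)$. Every edge between $U_Q$ and $U_{Q'}$ has a color that is fixed in both $Q$ and $Q'$, with different values. If $n$ is odd and all classes have order less than $n$, such a coloring has no monochromatic $C_n$.

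Nikiforov and Schelp \cite{NS} proved two Ramsey type theorems on cycles. By the first, if $n\ge4$ and $0<\beta\le\lfloor n/2\rfloor/n$, then a $2$-coloring of $K_{\lfloor(2-\beta)n\rfloor}$ without a monochromatic $C_n$ is a hypercube coloring once one vertex is deleted. By the second, if $n$ is large, then in any $2$-colored graph of order $2n-1$ and minimum degree at least $(2-10^{-6})n$, one color has cycles of all lengths from $3$ to $n$. We extend both theorems to any number of colors.

Our first result is the stability theorem.

\begin{theorem}\label{stab}
There is $c=c(k)$, with $c(2)=1$, such that the following holds for every $\eta>0$ and all sufficiently large $n$. Let $G$ satisfy
\[
|G|\le2^{k-1}n\qquad\text{and}\qquad\delta(G)\ge\left(2^{k-1}-1/2+\eta\right)n,
\]
and let $E(G)$ be $k$-colored with no monochromatic $C_n$. Then we can delete at most $c$ vertices to obtain a hypercube coloring whose classes have order less than $n$.
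\end{theorem}

The closest earlier result for general $k$ is due to Jenssen and Skokan \cite{JS}. They proved that $R_k(C_n)=2^{k-1}(n-1)+1$ for large odd $n$, and that a coloring of a complete graph of order $(2^{k-1}-o(1))n$ with no monochromatic $C_n$ differs from a hypercube coloring in $o(n^2)$ edges. Theorem \ref{stab} gives the exact structure outside a bounded set, in a wider range, and for noncomplete graphs. For $k=2$ and complete graphs, the theorem of \cite{NS} has the advantage of needing neither $\eta$ nor large $n$.

The constant $2^{k-1}-1/2$ cannot be lowered. Indeed, let $n$ be odd, take the segments of direction $1$, and color the edges between two classes with the last coordinate in which the segments differ. Let one class have order $(n-1)/2$ and the others order $n-1$. Halve the small class and give color $2$ to the edges between the halves. There is still no monochromatic $C_n$. Yet the vertices of the small class lie in no monochromatic clique larger than $n/4+1$, so the conclusion of Theorem \ref{stab} fails.

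For our second result, let $g(k)$ be the least integer such that every $k$-coloring of $K_{2^k+1}$ has a monochromatic odd cycle of length at most $g(k)$ (see \cite{EG}). Thus $g(2)=5$ and $g(k)\le2^k+1$.

\begin{theorem}\label{arr}
There is $L=L(k)$ with the following property. Let $G$ be a graph of order $N$ with $\delta(G)\ge(1-2^{-k})N$, other than the complete $2^k$-partite graph with equal classes, and set $n=\lceil N/2^{k-1}\rceil$. Then in every $k$-coloring of $E(G)$:

(a) one of the colors contains $C_t$ for all $t\in[L,n]$;

(b) if $N$ is sufficiently large, there is a monochromatic $C_t$ for every even $t\in[4,n]$ and every odd $t\in[g(k),n]$.
\end{theorem}

The degree bound and both ends of the odd range are best possible. A $2^k$-partite graph is a union of $k$ bipartite graphs. A hypercube coloring of $K_N$ with nearly equal classes has no monochromatic odd cycle longer than $n$. A blow-up of a suitably colored $K_{2^k+1}$ has none shorter than $g(k)$; in particular, (a) cannot start at $3$.

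For $k=2$, part (b) was conjectured by Li, Nikiforov, and Schelp \cite{LNS} and proved by Benevides, \L uczak, Scott, Skokan, and White \cite{BLSSW}; see also \cite{BKLL}. For $k=3$, \L uczak and Rahimi \cite{LR} proved an asymptotic version. Scott and White \cite{SW}, in a preliminary version of \cite{BLSSW}, conjectured for all $k$ that every length from a constant up to $n$ occurs, unless $G$ is the excluded graph and every color is bipartite. Theorem \ref{arr} confirms this, apart from the clause on the coloring, which is false for $k\ge3$. To see this, index the classes of the excluded graph by $\{0,1\}^k$ and color each edge with the last coordinate in which its classes differ. Now give color $1$ to a triangle meeting three components of color $1$. This triangle is the only monochromatic odd cycle.

We use \L uczak's method of connected matchings \cite{Luc} and the labeling of vertices by subcubes from \cite{LSS,JS}. The main new ingredient is a second moment inequality for these subcubes, which replaces the optimization argument of \cite{JS}. Our proofs use compactness and give no explicit value for $L$ or for the least admissible $n$ and $N$.

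Section \ref{tools} collects conditions for cycles and paths. Section \ref{tur} contains two Tur\'an type theorems on weighted subcubes, from which Theorems \ref{stab} and \ref{arr} are deduced in Section \ref{ram}.

\section{Conditions for cycles and paths}\label{tools}

All results in this section are known or standard.

\begin{theorem}[Chv\'atal \cite{Chv}, Schmeichel and Hakimi \cite{SH}]
Let $F$ have degrees $d_1\le\dots\le d_p$, where $p\ge3$. If $d_i\le i<p/2$ implies $d_{p-i}\ge p-i$, then $F$ is Hamiltonian, and is pancyclic or bipartite.\hfill$\square$
\end{theorem}

\begin{corollary}\label{pan}
If $|F|\ge3$, $\delta(F)>a$, and at most $a$ vertices have degree less than $|F|/2$, then $F$ is Hamiltonian, and is pancyclic or bipartite.\hfill$\square$
\end{corollary}

\begin{theorem}[Williamson \cite{Wil}]\label{wil}
If $\delta(F)\ge|F|/2+1$, then any two vertices of $F$ are joined by paths of all lengths from $2$ to $|F|-1$.\hfill$\square$
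\end{theorem}

\begin{theorem}[Simonovits \cite{Sim}]\label{sim}
Fix $r$ and $s$, and let $N$ be large. Every graph of order $N$ with at least as many edges as the Tur\'an graph $T_r(N)$, other than $T_r(N)$, contains the complete $r$-partite graph with classes of order $s$ together with an edge inside one class.\hfill$\square$
\end{theorem}

We use the degree form of Szemer\'edi's regularity lemma for several colors (see \cite{KS}). Here and below, $\rho=\varepsilon^{1/3}$.

\begin{theorem}\label{reg}
For every small $\varepsilon>0$ there is $s$ such that every $k$-colored graph $G$ of large order $N$ has a spanning subgraph $G'$ and at most $s$ disjoint vertex sets, called clusters, with the following properties. The clusters have the same order $M$, cover all but $\varepsilon N$ vertices, and are independent in $G'$. Each pair of clusters is $\varepsilon$-regular in each color of $G'$, with density $0$ or at least $\rho$. Finally, $d_{G'}(v)\ge d_G(v)-(k\rho+\varepsilon)N$ for every $v$.\hfill$\square$
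\end{theorem}

Recall that the fractional matching number of a graph equals the least weight of a fractional vertex cover, and that some optimal cover takes values in $\{0,1/2,1\}$ (see \cite{LP}). We need the following form of \L uczak's embedding argument \cite{Luc}.

\begin{lemma}\label{emb}
Let $\varepsilon$ be small and $M\ge10s^2/\varepsilon$. Let $H$ be a connected graph on at most $s$ clusters of order $M$ in a graph $F$, whose edges are $\varepsilon$-regular pairs of density at least $\rho$, and let $\nu$ be its fractional matching number. Let the vertices $u,v$ have at least $\rho M/2$ neighbors in the clusters $X,Y$, respectively, and let $Z$ be a set of at most $\varepsilon M$ other vertices. Suppose that
\[
4s^2\le t\le2(1-3\rho)\nu M
\]
and that $H$ has an $X$--$Y$ walk of the same parity as $t$. Then $F-Z$ has a $u$--$v$ path of length $t$ (a cycle if $u=v$) whose interior lies in the clusters of $H$.
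\end{lemma}

\begin{proof}
Take an $X$--$Y$ walk of the right parity and of length at most $2s^2$ that uses every edge of $H$. Let $(x_e)$ be an optimal fractional matching. Going back and forth along each edge $e$ at most $(1-2\rho)x_eM$ more times, we obtain a walk $X=X_1,\dots,X_{t-1}=Y$ that visits each cluster at most $(1-\rho)M$ times.

Reserve a set $Y'\subset Y\setminus(Z\cup\{u,v\})$ of $\lceil\varepsilon M\rceil$ neighbors of $v$. Call a vertex available if it is not yet chosen and is not in $Y'\cup Z\cup\{u,v\}$. Every cluster will always have at least $\rho M/2$ available vertices. Starting from $u$, choose successively an available neighbor in $X_1,\dots,X_{t-2}$. We require it to have at least $(\rho-\varepsilon)\rho M/2>\varepsilon M$ available neighbors in the next cluster or, at the last step, a neighbor in $Y'$. By regularity, fewer than $\varepsilon M$ candidates fail at each step. Finish through $Y'$ to $v$.
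\end{proof}

\section{Tur\'an type results}\label{tur}

A \emph{system} is a finite set $T$ of \emph{points}, with positive weights $\mu(v)$ and the following data. Each point $v$ has a subcube $Q_v$, with set of free colors $L_v$; we write $w(v)=|L_v|$. For each color $i$, the points with $i\in L_v$ are partitioned into \emph{$i$-parts} and carry values $y_i(v)\in\{0,1/2,1\}$ such that
\[
\sum_{v\in K}\mu(v)y_i(v)\le1\qquad\text{for every $i$-part }K.
\]
Two points $u,v$, possibly equal,
\begin{itemize}
\item \emph{meet} if $Q_u\cap Q_v\ne\varnothing$;
\item are \emph{$i$-joined} if they lie in the same $i$-part and $y_i(u)+y_i(v)\ge1$;
\item \emph{miss} each other if they meet and are not joined in any color;
\item are \emph{$i$-compatible} if they are $i$-joined, or if $i$ is fixed in both cubes with different values.
\end{itemize}
We require that every point miss a set of weight at most $1$. If it misses weight at most $d$, the system has \emph{defect} $d$. A subset of a system is again a system.

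Write $P(v)$ for the set of points meeting $v$, and put $T_Q=\{v:Q_v\subset Q\}$. A \emph{class} consists of all points with a given cube. Given an $i$-part $K$, we write $S,J,I$ for its subsets on which $y_i$ equals $1,1/2,0$, so that
\begin{equation}\label{cov}
2\mu(S)+\mu(J)\le2.
\end{equation}
Hence a point of $I$ is $i$-joined to weight at most $1$, and a point of $J$ to weight at most $2$.

Let $Q$ be a square, with free colors red and blue. We call $T_Q$ a \emph{grid} if it splits into four nonempty \emph{cells} $U_{ab}$, $a,b\in\{1,2\}$, each of weight at most $1$, such that points in different \emph{rows} $U_{a1}\cup U_{a2}$ are not red-compatible and points in different \emph{columns} $U_{1b}\cup U_{2b}$ are not blue-compatible.

\begin{theorem}\label{sys}
Every system satisfies $\mu(T)\le\left|\bigcup_vQ_v\right|$. If $\mu(T)=2^k$, then $\{0,1\}^k$ has a partition $\mathcal Q$ into subcubes of dimension at most $2$ such that the sets $T_Q$, $Q\in\mathcal Q$, partition $T$ and $\mu(T_Q)=|Q|$. If $Q\in\mathcal Q$ is a square, then $T_Q$ is a grid; otherwise all points of $T_Q$ have the cube $Q$.
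\end{theorem}

\begin{theorem}\label{sysstab}
Let $T$ have defect $d$ and weight $2^k-\Delta$, where $\Delta+d<1$. Then the distinct cubes $Q_v$ are segments that partition $\{0,1\}^k$, and every class has weight between $2-\Delta$ and $2$.
\end{theorem}

We begin with two lemmas. The second is a weighted relative of the structure lemma for two colors in \cite{BLSSW}.

\begin{lemma}\label{one}
Let $\mu(P)>2$, and let every point of $Y$ be $i$-joined to all of $P$ except a set of weight at most $1$. Then $Y$ lies in one $i$-part, $y_i\ge1/2$ on $Y$, and $\mu(Y)\le2$.
\end{lemma}

\begin{proof}
Any two points of $Y$ are $i$-joined to a common point, and each is $i$-joined to weight greater than $1$. Now apply (\ref{cov}).
\end{proof}

\begin{lemma}\label{two}
Let $U$ be a system whose cubes all equal the same red--blue square, and let $\mu(U)>3$. Then there are exactly two red parts and two blue parts. Each has weight greater than $1$, and they are the rows and columns of a grid.
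\end{lemma}

\begin{proof}
We first show that every part has weight at most $2$. Assume that a red part $K=S\cup J\cup I$ has weight greater than $2$. Set
\[
O=U\setminus K,\qquad U'=U\setminus S,\qquad Z=I\cup O.
\]
By (\ref{cov}), $I\ne\varnothing$, $\mu(U')>2$, and $\mu(Z)>1$. No point of $I$ is red-joined to $U'$, and no point of $O$ is red-joined to $K$. Write $z$ for the blue values. By Lemma \ref{one}, $z\ge1/2$ on $Z$, the set $I$ lies in one blue part $K'$, and $O$, if nonempty, lies in one blue part $K''$. If $K''\ne K'$, then $U$ is covered by $S$, $U'\setminus K'$, and $K\setminus K''$. Each of these has weight at most $1$, a contradiction. So $Z\subset K'$. A point of $J$ is not red-joined to $Z$, and so is blue-joined to some point of $Z$. Hence $U'\subset K'$.

As $\mu(U')>2$, the set $\{v\in J:z(v)=0\}$ is nonempty. As $\mu(Z)>1$, so is $\{v\in Z:z(v)=1/2\}$. These two sets miss each other, so both have weight at most $1$. Therefore
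\[
1\ge\sum_{v\in U'}\mu(v)z(v)\ge\mu(Z)-\frac12+\frac{\mu(J)-1}2=\mu(U)-\mu(S)-\frac{\mu(J)}2-1>1,
\]
a contradiction.

Since all parts have weight at most $2$, we can split the red parts into two unions $R_1,R_2$ of weight greater than $1$, and the blue parts into two such unions $B_1,B_2$. Put $U_{ab}=R_a\cap B_b$. Opposite cells miss each other. If one cell were empty, the two cells adjacent to it would both have weight greater than $1$, which is impossible. So all cells are nonempty, and hence have weight at most $1$.

Finally, assume that $R_1$, say, splits into two nonempty unions of parts $A,A'$. We may assume that $A\cap U_{11}$ and $A'\cap U_{12}$ are nonempty. Considering the points missed by these two sets, we get
\[
\mu(R_2)+\mu(A\cap U_{11})+\mu(A'\cap U_{12})\le2.
\]
Thus $A\cap U_{12}$ and $A'\cap U_{11}$ have total weight greater than $1$, and both are nonempty. The same inequality then holds for them, contradicting $\mu(R_2)>1$.
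\end{proof}

\subsection{Proof of Theorem \ref{sys}}

For $x\in\{0,1\}^k$, let
\[
f(x)=\sum_{v:\,x\in Q_v}\mu(v)2^{-w(v)}.
\]
Put $\kappa(u,v)=2^{-|L_u\cup L_v|}$ if $u$ and $v$ meet, and $\kappa(u,v)=0$ otherwise. Then
\[
\sum_xf(x)=\mu(T),\qquad\Phi(T):=\sum_xf(x)^2=\sum_{u,v}\mu(u)\mu(v)\kappa(u,v).
\]
We shall prove by induction on the number of points that
\begin{equation}\label{main}
\Phi(T)\le\mu(T),
\end{equation}
and that if $f$ takes only the values $0$ and $1$, then its support has a partition as in the theorem. The theorem follows from this by the Cauchy--Schwarz inequality and its case of equality.

Note that $\sum_u\mu(u)\kappa(u,v)$ is the average of $f$ on $Q_v$. Let $Q$ be the cube of some point. Call $T_Q$ \emph{removable} if
\begin{equation}\label{rem}
\sum_{u\in T_Q}\mu(u)\kappa(u,v)+2\sum_{u\notin T_Q}\mu(u)\kappa(u,v)\le1\qquad\text{for all }v\in T_Q.
\end{equation}
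Then $\Phi(T)\le\Phi(T\setminus T_Q)+\mu(T_Q)$, and (\ref{main}) follows by induction. If moreover $f$ takes only the values $0$ and $1$, then the second sum in (\ref{rem}) vanishes. So no cube of $T\setminus T_Q$ meets $Q$, we have $\mu(T_Q)=|Q|$, and the partition is also obtained by induction.

In each case below we assume that the earlier cases do not apply.

\medskip\noindent\emph{Case 1: Some point $v$ has $w(v)=0$.}

The point $v$ misses all of $P(v)$, so $\mu(P(v))\le1$. Also $\kappa(u,v)\le1/2$ for $u$ outside the class of $v$. Hence this class is removable.

\medskip\noindent\emph{Case 2: Some point $v$ has $w(v)=1$ and $\mu(P(v))\le2$.}

Here $\kappa(u,v)=1/2$ on the class of $v$, and $\kappa(u,v)\le1/4$ outside it. Again the class is removable.

\medskip
From now on, Lemma \ref{one} gives the following.
\begin{equation}\label{seg}
\text{A class whose cube has direction $i$ lies in one $i$-part, and has $y_i\ge1/2$.}
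\end{equation}

\noindent\emph{Case 3: The cube $Q$ of some point is a square, and $\mu(T_Q)>3$.}

We show that $U=T_Q$ is a removable grid. Write $U=X\cup W\cup W'$, where $X$ is the class of $Q$, and $W$ and $W'$ consist of the points whose cubes are segments of red and of blue direction. The sets $W$ and $W'$ miss each other. Let $W_1,W_2$ be the two, possibly empty, classes in $W$.

Assume that $\mu(W)>2$, with $\mu(W_1)>1$, say. Then $W'=\varnothing$, and by (\ref{seg}), $W_1$ and $W_2$ lie in different red parts. Every point of $X$ is red-joined to a point of $W_1$, and by Lemma \ref{one} has red value at least $1/2$. Hence $\mu(W_1\cup X)\le2$. Also $X$ misses $W_2$, so $\mu(U)\le3$, a contradiction. Thus $\mu(W)\le2$, and likewise $\mu(W')\le2$.

Form an auxiliary system on $U$ by giving every point the cube $Q$, and declaring $W$ a new blue part and $W'$ a new red part, with all new values $1/2$. Points that miss each other now did so before, so Lemma \ref{two} applies. Let $P$ be the set of points of $T$ whose cubes meet $Q$. No point is red-joined to both rows, or blue-joined to both columns.

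If $U=X$, then $U$ is a grid, and every point of $P$ misses a whole cell. Hence $\mu(P)\le4$. For $v\in X$, we have $\kappa(u,v)=1/4$ when $u\in U$ and $\kappa(u,v)\le1/8$ otherwise, so (\ref{rem}) holds.

Otherwise, say $W\ne\varnothing$. Then $W$ is a column and has weight greater than $1$. So $W'=\varnothing$, the other column is $X$, and $U$ is a grid of $T$. By (\ref{seg}), the cells of $W$ are $W_1$ and $W_2$. Let $X_a$ be the cell of $X$ in the row of $W_a$. A point of $P$ in which blue is free meets both $W_1$ and $W_2$, and misses one of them. A point of $P$ in which blue is fixed misses $X_1$ or $X_2$. Thus $\mu(P)\le4$, and (\ref{rem}) holds for $v\in X$ as before.

Now let $v\in W_1$, say, and $u\in P(v)$. If blue is free in $u$, then the coefficient of $\mu(u)$ in (\ref{rem}) is at most $1/4$, and such points have total weight at most $2$. If blue is fixed in $u$, the coefficient is at most $1/2$. In this case $u$ meets the whole row $W_1\cup X_1$, which has weight greater than $1$. So $u$ is red-joined to that row and misses $X_2$. Such points have total weight at most $1$, and (\ref{rem}) follows.

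\medskip\noindent\emph{Case 4: None of the above.}

For points that meet, define $\lambda(v,u)$ as follows. If they miss each other, put $\lambda(v,u)=1$. Otherwise take the first color $i$ in which they are joined, and put $\lambda(v,u)=2,1,0$ according as $y_i(v)$ is less than, equal to, or greater than $y_i(u)$; note that then $\lambda(v,u)\le2y_i(u)$. Always $\lambda(v,u)+\lambda(u,v)=2$. Set
\begin{align*}
\Lambda(v)&=\sum_{u\in P(v)}\mu(u)\lambda(v,u),\\
h(v)&=\sum_{u\in P(v)}\mu(u)\Bigl(\lambda(v,u)\min\{8\kappa(u,v),1\}+\max\{8\kappa(u,v)-1,0\}\Bigr).
\end{align*}
Then $\sum_v\mu(v)h(v)=8\Phi(T)$, so it suffices to show that $h$ has average at most $8$ on each class. The missed points contribute at most $1$ to $\Lambda(v)$. Each color $i\in L_v$ contributes at most $2$, and at most $\mu(S)\le1$ if $y_i(v)=1$. In particular, $\Lambda(v)\le2w(v)+1$.

If $w=w(v)\ge3$, then $h(v)\le(2w+1)2^{3-w}\le7$.

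If $w(v)=2$, then $h(v)\le\Lambda(v)+\mu(T_{Q_v})\le5+3=8$. Moreover, $h(v)\le7$ if $y_i(v)=1$ for some $i$.

Let $w(v)=1$. Let $Y$ be the class of $v$, let $K=S\cup J\cup I$ be the part containing $Y$, and put $P=P(v)$ and $P'=\{u:\kappa(u,v)\ge1/4\}$. Then
\begin{equation}\label{h1}
h(v)\le\Lambda(v)+2\mu(Y)+\mu(P').
\end{equation}

First let $\mu(Y)\le1$. If $v\in J$, then $\mu(P)\le3$, so $h(v)\le3+2+3$. Suppose $v\in S$. By (\ref{seg}), the cubes of the points of $I\cap P'$ are squares containing $Q_v$. If two of these squares differ, then points with different squares miss each other, so $\mu(I\cap P')\le2$. If they all coincide, the same bound follows from Lemma \ref{one}, applied to the other color of the square. Since $v$ misses $P\setminus K$, we get from (\ref{cov})
\[
h(v)\le\bigl(\mu(S)+1\bigr)+2+\bigl(\mu(S)+\mu(J)+2+1\bigr)\le8.
\]

Now let $\mu(Y)>1$. Every point of $P$ is joined to a point of $Y$, so $P\subset K$. The sets $I\cap P$ and $J\cap Y$ are nonempty, since $\mu(P)>2$ and $\mu(Y)>1$, and they miss each other. Hence both have weight at most $1$. With $\sigma=\mu(S\cap Y)$, this gives
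\[
\mu(Y)\le1+\sigma,\qquad\mu(P)\le\mu(S)+\mu(J)+1\le3-\mu(S).
\]
By (\ref{h1}), $h\le8+\sigma$ on $J\cap Y$. A point of $S\cap Y$ misses nothing, so it has $\Lambda\le\mu(S)$ and $h\le5+2\sigma\le7$. As $\mu(J\cap Y)\le1$, the average of $h$ on $Y$ is at most $8$. This proves (\ref{main}).

It remains to show that in Case 4, with $T\neq\varnothing$, the function $f$ cannot take only the values $0$ and $1$. If it did, (\ref{main}) would be an equality. Then no point has $w\ge3$, and a point $v$ with $w(v)=2$ has both its values at most $1/2$. For such $v$ we have $\mu(P(v))<5$: either one value is $0$, or $v$ is joined to itself in both colors and is counted twice in the bound $2+2+1$. Thus
\[
1=\sum_u\mu(u)\kappa(u,v)\le\frac{\mu(T_{Q_v})+\mu(P(v))}8<1,
\]
a contradiction. So all points have $w=1$. Take a point $v$, with class $Y$. We have $\mu(Y)\le2<\mu(P(v))$, so $P(v)\setminus Y$ is nonempty. But it misses $Y$, which forces $\mu(P(v))\le2$, a contradiction.\hfill$\square$

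\subsection{Proof of Theorem \ref{sysstab}}

Let $\Omega\subset\{0,1\}^k$. Applying Theorem \ref{sys} to the points whose cubes avoid $\Omega$, we find that
\begin{equation}\label{hall}
\mu\{u:Q_u\cap\Omega\ne\varnothing\}\ge|\Omega|-\Delta.
\end{equation}
In particular, since $\Delta+d<1$,
\begin{equation}\label{deg}
\text{every $v$ is joined to a subset of $P(v)$ of weight greater than $2^{w(v)}-1$.}
\end{equation}

We may assume that all values equal $1/2$ on each part of weight at most $2$, as this only creates more joined pairs. For a part $K=S\cup J\cup I$ put $e(K)=\mu(I)-\mu(S)$. By (\ref{cov}), $\mu(K)\le2+e(K)$, and so $e(K)\ge0$ for every part.

Let $a(v)$ and $b(v)$ count the colors in which $v$ has value $0$ and $1$, respectively. Let $Z=\{v:a(v)\ge1\}$, and assume that $Z\ne\varnothing$. Write $E(v)$ for the sum of $e(K)$ over the parts $K$ in which $v$ has value $1$. Then $v$ is joined to weight at most $2w(v)-a(v)+E(v)$. As $2^w\ge2w$, (\ref{deg}) gives $E(v)>a(v)-1$. In particular, $b(v)\ge1$ on $Z$. Since $\mu(S\cap Z)\le1$ for each part,
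\begin{align*}
\sum_{v\in Z}\mu(v)\bigl(a(v)-1\bigr)&<\sum_K\mu(S\cap Z)e(K)\le\sum_K\bigl(\mu(I)-\mu(S\cap Z)\bigr)\\
&=\sum_{v\in Z}\mu(v)\bigl(a(v)-b(v)\bigr),
\end{align*}
a contradiction. So $Z=\varnothing$ and all parts have weight at most $2$. Now (\ref{deg}) gives $2^{w(v)}-1<2w(v)$, that is, $w(v)\in\{1,2\}$.

Suppose that $v$ has two free colors, red and blue, with parts $K_r$ and $K_b$. By (\ref{deg}), both
\[
A=P(v)\cap(K_r\setminus K_b)\qquad\text{and}\qquad A'=P(v)\cap(K_b\setminus K_r)
\]
have weight greater than $1$. Take $u\in A$. Within the square $Q_v$, the cube $Q_u$ contains a red segment and each cube of $A'$ contains a blue segment. So $u$ meets every point of $A'$, and hence is joined to one of them. The color used is neither red nor blue; call it green, and let $K_g$ be the green part of $u$. Then $|Q_u\cup Q_v|=6$. Every point meeting $u$ or $v$ lies in $K_r\cup K_g$, or is missed by $u$ or by $v$. By (\ref{hall}), $6-\Delta\le4+2d$, contradicting $\Delta+d<1$.

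Thus all cubes are segments, and by (\ref{deg}) every class has weight greater than $1$. Two different classes that meet would miss each other, so distinct cubes are disjoint. By (\ref{hall}) and Theorem \ref{sys}, each class has weight between $2-\Delta$ and $2$. Since $\mu(T)>2^k-1$, the segments cover $\{0,1\}^k$.\hfill$\square$

\section{Ramsey type results}\label{ram}

We prove Theorem \ref{stab} and Theorem \ref{arr}(a) by contradiction, using a common construction. Consider a sequence of $k$-colored graphs $G$, with real numbers $m$ and integers $t_1,\dots,t_k$, such that $\min_jt_j\to\infty$ and
\[
m\le N=|G|\le2^km,\qquad D=N-\delta(G)\le m,\qquad t_j\le2m+1,\qquad C_{t_j}\not\subset G_j.
\]
Each vertex is nonadjacent to at most $D$ vertices, itself included. Asymptotic notation refers to this sequence, and the constants in $O(\cdot)$ depend only on $k$. We pass to subsequences freely. In particular, we assume that $N/m\to2^k-\Delta$ and $D/m\to d$. A \emph{$j$-neighbor} is a neighbor in $G_j$.

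Apply Theorem \ref{reg}, letting $\varepsilon\to0$ so slowly that $s^3/\varepsilon=o(\min_jt_j)$. Let $H_j$ be the graph on the clusters whose edges are the pairs of positive density in $G'_j$. Fix an optimal fractional vertex cover $y_j$ of $H_j$ with values in $\{0,1/2,1\}$. The \emph{size} of a component of $H_j$ with fractional matching number $\nu$ is $\nu M/m$. For each $j$, the sizes sum to at most $2^{k-1}$.

Merge the components of size at most $1/2$ into \emph{groups} of total size at most $1$, all but one having size greater than $1/2$. Every other component is a group by itself. There are $O(1)$ groups, so we may assume that their number is constant and their sizes converge. A group with limit size greater than $1$ is a single component, which we call \emph{large}. Each color has fewer than $2^{k-1}$ large components.

By Lemma \ref{emb} with $u=v$, a large component of $H_j$ is bipartite, and can exist only if $t_j$ is odd. From each of its clusters discard at most $\varepsilon M$ vertices, so that each remaining vertex has at least $\rho M/2$ $j$-neighbors in an adjacent cluster. The remaining vertices of the two vertex classes form two opposite \emph{$j$-sides}. Lemma \ref{emb} gives the following.

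\medskip\noindent\textbf{(A)} \emph{Any two vertices of a $j$-side are joined in $G_j$ by a path of each even length in $[4s^2,2m+1]$. The path lies in the clusters of that component and can be chosen to avoid any $O(s^2)$ other vertices.}

\medskip
Put $q=2^{k+3}$. A vertex is \emph{$j$-attached} to a set if it has at least $4q$ $j$-neighbors there. Define a graph $\Gamma_j$ whose nodes are the $j$-sides and the vertices of $G$. Join each vertex to the sides to which it is $j$-attached. Join two sides, possibly equal, if $G_j$ has $q$ disjoint paths of length $3$ between them. Opposite sides are joined, and each vertex of a side is joined to the opposite side.

We claim that $\Gamma_j$ is bipartite. An odd cycle or loop in $\Gamma_j$ contains at least one side, and at most $2^k$ sides and $2^k$ vertices. Replace each of its edges between sides by a path of length $3$, and each of its vertices $u$ by a path of length $2$ through $u$ between the two neighboring sides. By the choice of $q$, these paths can be taken disjoint. Connect them at each side using (A), with paths of length $4s^2$ except at the last side. There we choose the length so as to obtain $C_{t_j}\subset G_j$, a contradiction.

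Fix a proper coloring $\chi_j$ of $\Gamma_j$ with values $0,1$, and put $\chi=(\chi_1,\dots,\chi_k)$ on $V(G)$. A vertex of a $j$-side has the same value of $\chi_j$ as that side.

\medskip\noindent\textbf{(B)} \emph{Consider the edges $uv$ of $G_j$ such that $\chi_j(u)=\chi_j(v)$ and each of $u,v$ is $j$-attached to a $j$-side. These edges can be covered by $O(1)$ vertices.}

\medskip
Indeed, a matching of more than $4^kq$ such edges contains $q$ edges whose ends are attached to the same pair of sides. They extend to $q$ disjoint paths of length $3$. So two sides with the same value of $\chi_j$ are joined in $\Gamma_j$, which is impossible.

Next we define a system. The \emph{type} of a cluster records, for each $j$, the value of $\chi_j$ on its side if its component in $H_j$ is large, and its group and its value $y_j$ otherwise. In the first case $j$ is a fixed coordinate, with the recorded value. In the second case $j$ is free, and the groups define the $j$-parts. There are $O(1)$ types, so we may assume that the number of vertices of each type, divided by $m$, converges. Take the limits as weights, and let $T$ be the set of types of positive weight.

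Call a vertex \emph{good} if its type is in $T$ and it was not discarded in any color. All but $o(m)$ vertices are good, and a good vertex $u$ has $\chi(u)$ in the cube of its type. The definitions give the following.

\medskip\noindent\textbf{(C)} \emph{An edge of $G'_j$ between good vertices joins $j$-compatible types.}

\medskip
Thus $G'$ has no edges between good vertices whose types miss each other. Hence $T$ is a system of defect $d$ and weight $2^k-\Delta$.

In both proofs we shall obtain a partition $\mathcal Q$ of $\{0,1\}^k$ into subcubes such that the sets $T_Q$ partition $T$. The \emph{blocks} $B_Q=\{u:\chi(u)\in Q\}$ then partition $V(G)$, and $|B_Q|=\mu(T_Q)m+o(m)$. Write $B_Q^*$ for the set of good vertices of $B_Q$. An edge inside $B_Q$ is \emph{stray} if its color is fixed in $Q$.

\medskip\noindent\textbf{(D)} \emph{If $j$ is fixed in $Q$, and $u$ either has $\chi_j(u)$ equal to the fixed value or is $j$-attached to no $j$-side, then $u$ has $O(1)$ $j$-neighbors in $B_Q^*$. Every vertex lies on $o(m)$ stray edges, and only $o(m)$ vertices lie on any.}

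\medskip
Indeed, $B_Q^*$ is covered by $j$-sides on which $\chi_j$ has the fixed value, and $u$ is attached to none of them. So every vertex sends $O(1)$ stray edges to good vertices. By (B), all stray edges are covered by a set of $o(m)$ vertices, and (D) follows.

\subsection{Proof of Theorem \ref{stab}}

Assume that, for some $\eta>0$, there are counterexamples with $n\to\infty$. The constant $c$ will be the bound obtained below, which depends only on $k$. Use the construction with $m=n/2$ and $t_j=n$. Then $\Delta+d\le1-2\eta$, so Theorem \ref{sysstab} gives a partition $\mathcal Q$ into segments with
\[
|B_Q|\ge D+(1+\eta)m\qquad\text{for all }Q\in\mathcal Q.
\]
By (D), every vertex of $B_Q$ has at least
\begin{equation}\label{own}
|B_Q|-D-o(m)\ge|B_Q|/2+\eta m/3
\end{equation}
neighbors of color $i(Q)$ in $B_Q^*$. So Theorem \ref{wil} applies to this color on $B_Q^*$, even after $O(1)$ vertices are removed.

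Call the $j$-sides, and the sets $B_Q^*$ with $i(Q)=j$, the \emph{$j$-anchors}.

\medskip\noindent\textbf{(E)} \emph{If $i(Q)=j$, then $G_j$ has no two disjoint paths of length at most $3$ from $B_Q^*$ to the same other $j$-anchor.}

\medskip
Otherwise, join their ends in $B_Q^*$ by Theorem \ref{wil}, and their ends in the other anchor by (A) or Theorem \ref{wil}. Every good set $B^*_{Q'}$ has order greater than $(1+\eta/2)m$, so the lengths can be chosen to give $C_n\subset G_j$.

Let $i(Q)=j$ and let $A\ne B_Q^*$ be a $j$-anchor. By (E), at most one vertex is $j$-attached to both $B_Q^*$ and $A$. Also, there are no two disjoint edges $uv$ of color $j$ with $u$ $j$-attached to $B_Q^*$ and $v$ $j$-attached to $A$. For all choices of $Q$ and $A$, delete that vertex and at most two vertices covering these edges. Delete also the vertices given by (B), for every color. In all, $O(1)$ vertices are deleted.

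Let $u$ be a remaining vertex. Define a subcube $R\ni\chi(u)$ by fixing exactly those coordinates $j$ for which $u$ is $j$-attached to a $j$-side. Suppose that $Q\in\mathcal Q$ meets $R$. By (D), $u$ sends $O(1)$ edges of colors other than $i(Q)$ to $B_Q^*$. So $u$ is $i(Q)$-attached to $B_Q^*$, and therefore to no other $i(Q)$-anchor. It follows that $i(Q)$ is free in $R$, so $Q\subset R$, and that different segments meeting $R$ have different directions.

Thus $R$ is partitioned into segments of distinct directions. If $R$ has dimension $w$, then $w\ge1$ and $2^{w-1}\le w$. A square splits only into parallel segments, so $w=1$. We have shown that a remaining vertex of $B_Q$ is $i(Q)$-attached to $B_Q^*$, and is $j$-attached to a $j$-side for every $j\ne i(Q)$.

Now let $uv$ be a remaining edge of color $j$, with $u\in B_Q$ and $v\in B_{Q'}$. If $j=i(Q)$, the $j$-anchor to which $v$ is attached must be $B_Q^*$, so $Q'=Q$. The same holds if $j=i(Q')$. If $j$ is fixed in both segments, then $\chi_j(u)\ne\chi_j(v)$, by the deletion of the vertices from (B). So we have a hypercube coloring. By (\ref{own}) and Corollary \ref{pan}, each class is pancyclic in its own color, and hence has order less than $n$.

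It remains to show that one vertex suffices when $k=2$. Then $\mathcal Q=\{Q,Q'\}$, with both segments of direction red, say. There is only one large blue component, and $B_Q^*,B_{Q'}^*$ lie in its two sides. By (E) and (\ref{own}), no two red edges between the blocks are disjoint, so one vertex covers them all. Delete it. Every other vertex now has at least $m$ blue neighbors among the good vertices of the other block. By (A), a blue edge inside a block would give a blue $C_n$. So the remaining coloring is as required.\hfill$\square$

\subsection{Proof of Theorem \ref{arr}}

Assume that (a) fails for every $L$. Then we can use the construction with $m=N/2^k$ and $t_j\le\lceil2m\rceil$. Here $\Delta=0$, and we take $\mathcal Q$ from Theorem \ref{sys}. We shall show that every block $B=B_Q$ has order at most $|Q|m$.

\medskip\noindent\emph{Case 1: $Q$ has dimension $0$.}

By (D), some vertex of $B$ has no neighbor in $B$. Hence $|B|\le D\le m$.

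\medskip\noindent\emph{Case 2: $Q$ is a segment.}

Suppose that $|B|\ge2m$, and let $F$ be the graph of color $i=i(Q)$ on $B$. By (D), $\delta(F)\ge m-o(m)$, and all but $o(m)$ vertices have degree at least $|B|-D\ge|B|/2$. Since $C_{t_i}\not\subset F$, Corollary \ref{pan} shows that $F$ is Hamiltonian and bipartite. Therefore $|B|=2m=2D$, and both vertex classes of $F$ have order $m$.

\medskip\noindent\emph{Case 3: $Q$ is a square.}

We show that $|B|<4m$. Assume the contrary. The grid $T_Q$ splits $B_Q^*$ into four cells $U_{ab}$ of order $m+o(m)$. By (C), $G'$ has no edges between opposite cells. Hence every vertex of a cell is adjacent in $G'$ to all but $o(m)$ vertices of its own cell and of the two adjacent cells. These edges are red between the two cells of a row, and blue between the two cells of a column. So, by a greedy choice, any two vertices of a row are joined within that row by red paths of all lengths in $[4,3m/2]$ of the appropriate parity, avoiding any $O(1)$ other vertices. The same holds for columns and blue paths.

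Call a vertex of $B$ a \emph{red hub} if it is red-attached to both rows, and a \emph{blue hub} if it is blue-attached to both columns. We claim that, up to color, there are two red hubs or there is a red matching of size $\Omega(m)$ between the rows.

To see this, we may assume that there are at most two hubs. By (D), every other vertex of $B$ has $O(1)$ neighbors in some cell $U_{ab}$; put it in a set $W_{ab}$. As $|B|-2\ge4D-2$, some $W_{ab}$ has at least $D$ vertices. This set is disjoint from $U_{ab}$, so every vertex of $U_{ab}$ has a neighbor in it. Hence there is a matching of size $\Omega(m)$ between $U_{ab}$ and $W_{ab}$. All good vertices of $W_{ab}$ lie in the opposite cell, and only $o(m)$ edges of the matching are stray. The claim follows.

Next, no vertex $u\in B$ is red-attached to both cells of a row. Suppose that $u$ is such a vertex. By the claim, there are two disjoint red paths of length at most $2$ between the rows. If $u$ is one of the two hubs, the path through $u$ can be made to end in either cell of that row. Otherwise the two paths can be chosen to avoid $u$, and we can connect their ends in that row either directly or by way of $u$. In both cases we get red cycles of both parities through the two rows, and hence of every length in $[30,2m+1]$. This is a contradiction.

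Consequently, a vertex of a cell has $O(1)$ red neighbors in its own cell, and so is blue-adjacent to all but $o(m)$ vertices of its column. Moreover, every vertex of $B$ has at least $3m-o(m)$ red or blue neighbors in $B_Q^*$, of which at most $2m+o(m)$ are red. So it has at least $m/3$ blue neighbors in some column. Add each vertex of $B\setminus B_Q^*$ to such a column. One of the enlarged columns has at least $2m$ vertices. It contains a blue triangle, so by Corollary \ref{pan} it is pancyclic in blue, a contradiction.

\medskip
Since $N=2^km$, it follows that $\mathcal Q$ has no squares and that every block has order exactly $|Q|m$. The blocks of Case 1 and the vertex classes of Case 2 divide $V(G)$ into $2^k$ \emph{pieces} of order $m$. Every edge inside a piece is stray. Call a vertex \emph{clean} if it is on no stray edge. All but $o(m)$ vertices are clean, and a clean vertex is adjacent to all vertices outside its piece. As $G$ is not the excluded graph, some piece contains an edge $uv$. Let $j$ be its color and let $u,v\in B_Q$.

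Let $Q'\in\mathcal Q$ contain a vector obtained from a vector of $Q$ by changing coordinate $j$. Then $j$ is fixed in $Q'$. By (C), an edge of $G'$ between $B_Q^*$ and $B_{Q'}^*$ has color $j$, or has a color $i$ that is the direction of both $Q$ and $Q'$. In the latter case, $G'_i$ is almost complete between the two pieces of each of these blocks. So the edge would put them in a component of $H_i$ of size at least $2-o(1)$, although $i$ is free. Hence $G'_j$ is almost complete between $B_Q^*$ and $B_{Q'}^*$. It follows that $B_Q^*$ lies in a single $j$-side, and that for every such $Q'$ the set $B_{Q'}^*$ lies in the opposite side $A$.

Choose $Q'$ to contain $\chi(u)$ with coordinate $j$ changed. The vertex $u$ is adjacent to all clean vertices of $B_{Q'}^*$. By (D), only $O(1)$ of these edges have a color other than $j$ that is fixed in $Q'$.

Suppose that $Q'$ is a segment of direction $i$ and that $u$ has clean $i$-neighbors in both its pieces. A clean vertex of $B_{Q'}$ is $i$-adjacent to the whole of the other piece. So we can use clean vertices to separate the others, and join these two neighbors in color $i$ by paths of every odd length up to $2m-1$. This gives cycles of all lengths from $3$ to $2m+1$ in $G_i$, a contradiction.

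Thus $u$ has at least $m-o(m)$ $j$-neighbors in $A$, and the same holds for $v$. Now (A) and the edge $uv$ give $C_{t_j}\subset G_j$. This contradiction proves (a).

\medskip
To prove (b), we need only consider $t<L$. Put $r=2^k$. The graph $G$ has at least as many edges as $T_r(N)$ and differs from it. By Theorem \ref{sim} and the bipartite Ramsey theorem, there are an edge $uv$ and disjoint sets $A_1,\dots,A_r$ of order $L$, avoiding $u$ and $v$, such that the following bipartite graphs are complete and monochromatic: those between any two of the sets, and those between $u$ or $v$ and any of $A_2,\dots,A_r$. This gives all the required even cycles.

Regard $u,v,A_2,\dots,A_r$ as the vertices of a $k$-colored $K_{r+1}$. It has a monochromatic odd cycle of length at most $g(k)$, say of color $j$ and passing through $A_b$. If $A_b$ is joined in color $j$ to another set $A_a$, then detours between $A_b$ and $A_a$ give every odd length in $[g(k),L]$.

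Otherwise, form a $k$-colored $K_{r+1}$ from $A_1,\dots,A_r$ and a second copy of $A_b$, joining the two copies in color $j$. The new edge lies on no monochromatic cycle. Hence there is a monochromatic closed walk of odd length at most $g(k)$ through the sets $A_1,\dots,A_r$. Again we obtain every odd length in $[g(k),L]$.\hfill$\square$

\end{document}
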